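\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Hq}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\KP}{\mathbb{KP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\tM}{\widetilde M}
\newcommand{\tA}{\widetilde A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Scalar curvature estimates for minimal submanifolds of arbitrary codimension in projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study closed minimal submanifolds of complex and quaternionic projective spaces. We prove that Lawson's scalar curvature pinching theorem for hypersurfaces extends to every codimension, with the same constant and with no assumption on the tangent spaces or on the normal bundle. In odd dimension we prove more: the average of the scalar curvature never exceeds Lawson's constant, and equality holds only for his hypersurfaces.
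\end{abstract}

\noindent{\bf MSC 2020 subject classification} 53C42, 53C24, 53C35

\section{Introduction}

We consider a closed minimal submanifold $M$ of a complex or quaternionic projective space, and we ask how large its scalar curvature $R$ can be if $M$ is not a linear subspace. We look for a bound which does not depend on the codimension, and for the submanifolds which attain it.

In the unit sphere this question goes back to Simons \cite{Si} and to Chern, do Carmo and Kobayashi \cite{CdK}. It is usually stated in terms of the second fundamental form $A$. For a closed minimal submanifold of dimension $m$ which is not totally geodesic, Li and Li \cite{LL} proved that $\max|A|^2\geq 2m/3$ in every codimension. The sharp bound $\max|A|^2\geq m$, for $m\geq3$, was obtained recently by Ge, Jia and Li \cite{GJL}. In projective spaces, Lawson \cite{La} solved the problem for hypersurfaces in 1970. Pinching theorems in higher codimension have since been proved for special classes, such as complex submanifolds \cite{Ch,Li}, totally real submanifolds \cite{Xi}, and submanifolds which satisfy a CR condition or a condition on the normal connection \cite{YK,CKT,Ko}. To our knowledge, it has remained open whether Lawson's theorem holds in all dimensions and codimensions without such hypotheses.

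In this paper we show that it does. Let $\K$ be $\C$ or $\Hq$, and set $d=1$ or $d=3$ respectively. We give $\KP^N$ the metric for which the Hopf map from the unit sphere of $\K^{N+1}$ is a Riemannian submersion. A closed submanifold is a smooth immersion of a closed connected manifold of real dimension $n\geq2$, not necessarily orientable. In classification statements we identify it with its image.

Let $E_1,E_2\subset\K^{N+1}$ be orthogonal $\K$-subspaces of real dimensions $m_1+1$ and $m_2+1$, and let $m=m_1+m_2$. The Clifford product
$$
S^{m_1}\big(\sqrt{m_1/m}\big)\times S^{m_2}\big(\sqrt{m_2/m}\big)\subset E_1\oplus E_2
$$
projects to a minimal hypersurface of a linear subspace of $\KP^N$, which we call a \emph{Lawson hypersurface}. It has dimension $n=m-d$ and constant scalar curvature
\begin{equation}\label{R0}
R_0=\begin{cases}(n+2)(n-1)&\text{if }\K=\C,\\ n^2+7n-6&\text{if }\K=\Hq.\end{cases}
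\end{equation}
Lawson's theorem says that these are the only closed minimal hypersurfaces with $R\geq R_0$. We define $R_0$ by \eqref{R0} for every $n$, and we prove the following.

\begin{Theorem}\label{main}
Let $M$ be a closed $n$-dimensional minimal submanifold of $\KP^N$, of any codimension, such that $R\geq R_0$ everywhere. Then one of the following holds:
\begin{itemize}
\item[(i)] $M$ is a $\K$-linear subspace;
\item[(ii)] $M$ is a Lawson hypersurface;
\item[(iii)] $\K=\C$, $n=2$, and $M$ is congruent to the plane conic $z_0^2+z_1^2+z_2^2=0$.
\end{itemize}
\end{Theorem}

In odd dimension no pointwise assumption is needed.

\begin{Theorem}\label{odd}
Every closed minimal submanifold $M$ of $\KP^N$ of odd dimension, and of any codimension, satisfies
$$
\int_M R\,d\mu\leq R_0\Vol(M).
$$
Equality holds if and only if $M$ is a Lawson hypersurface.
\end{Theorem}

The constant is attained for every odd $n$ when $\K=\C$, and for $n\equiv3\pmod 4$ when $\K=\Hq$. In even dimension and for $\K=\C$, the threshold can be lowered.

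\begin{Theorem}\label{even}
Let $M$ be a closed minimal submanifold of $\CP^N$ of even dimension $n$, such that $R>n^2+n-4$ everywhere. Then $M$ is a complex submanifold. If $n\geq4$, it is a linear subspace.
\end{Theorem}

This is sharp for $n=2$ and $n=4$, because the totally geodesic $\RP^2$ has $R=2$ and the standard quadric surface has $R=16$. We do not determine the best constant for even $n\geq 6$, nor for $\K=\Hq$ and $n\not\equiv3\pmod4$.

The estimate behind Theorem \ref{odd} also gives sharp lower bounds for the $L^2$ norm of the second fundamental form.

\begin{Corollary}\label{cor}
Let $M$ be a closed minimal submanifold of $\KP^N$ of odd dimension $n$ and real codimension $k$.
\begin{itemize}
\item[(i)] The preimage $\tM$ of $M$ in the unit sphere, which has dimension $m=n+d$, satisfies $\int_{\tM}|\tA|^2d\mu\geq m\Vol(\tM)$.
\item[(ii)] If $n\geq d(2k+1)$, then $\int_M|A|^2d\mu\geq(n-d)\Vol(M)$.
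\end{itemize}
In each case equality holds if and only if $M$ is a Lawson hypersurface.
\end{Corollary}

Some restriction on $k$ is necessary in (ii), since $\RP^n$ is totally geodesic.

Let us compare these results with what the pinching theorems in the sphere give when applied to $\tM$. For odd $n$, the bound of \cite{GJL} and formula \eqref{defect} below imply $\min R\leq R_0$. Theorem \ref{odd} replaces the minimum by the average. This improvement is false for general minimal submanifolds of the sphere: the inequality in Corollary \ref{cor}(i), which Perdomo conjectured for embedded hypersurfaces, already fails for immersed ones, see \cite{Pe}. For even $n$, the assumption $R\geq R_0$ does not give $|\tA|^2\leq m$, and the sphere theorem does not apply.

Our proofs do not use the Laplacian of $|A|^2$. We contract $A$ with the complex structure to form two $1$-forms, and we compute their divergences from the Codazzi equation. All derivatives of $A$ then drop out. The first formula extends the integral formula of Yano, which is used for CR submanifolds in \cite{YK}. The second is of the kind used in the study of K\"ahler angles, see \cite{Wo,SV}. The difficulty in general codimension is that these angles vary, and that the quadratic terms in $A$ grow with their number. The main new steps are the choice of a weight depending on the angles and the two algebraic inequalities of Lemmas \ref{algodd} and \ref{algeven}.

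\section{Preliminaries}

Let $M$ be an $n$-dimensional minimal submanifold of $\CP^N$ of codimension $k$, and let $J$ be the complex structure. For a tangent vector $X$ and a normal vector $\nu$, we write the tangential and normal parts as
$$
JX=PX+FX,\qquad J\nu=-F^*\nu+f\nu .
$$
The maps $P$ and $f$ are skew-symmetric, and $J^2=-I$ gives
\begin{equation}\label{alg}
F^*F=I+P^2,\qquad FF^*=I+f^2,\qquad fF=-FP .
\end{equation}
We introduce the smooth nonnegative functions
$$
q=|F|^2=n-|P|^2,\qquad \delta=|FP|^2=-\tr(F^*FP^2).
$$
Since $F$ has operator norm at most one, $q\leq k$. The submanifold is complex if and only if $q\equiv0$. If $n$ is odd, then $P$ has a kernel at every point, and so $q\geq1$.

The ambient curvature tensor is
$$
\bar R(X,Y)Z=\la Y,Z\ra X-\la X,Z\ra Y+\la JY,Z\ra JX-\la JX,Z\ra JY-2\la JX,Y\ra JZ .
$$
Hence the equations of Gauss and Codazzi give
\begin{equation}\label{gauss}
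R=n(n+2)-3q-|A|^2,
\end{equation}
\begin{equation}\label{codazzi}
\begin{split}
(\nabla_XA)(Y,Z)&-(\nabla_YA)(X,Z)\\
&=\la PY,Z\ra FX-\la PX,Z\ra FY-2\la PX,Y\ra FZ .
\end{split}
\end{equation}
Since $J$ is parallel, we also have
\begin{align}
\la(\nabla_XP)Y,Z\ra&=\la A(X,Z),FY\ra-\la A(X,Y),FZ\ra,\label{dP}\\
(\nabla_XF)Y&=fA(X,Y)-A(X,PY).\label{dF}
\end{align}

Now let $M$ be a closed minimal submanifold of $\KP^N$, for either choice of $\K$. As in \cite{La}, we consider its preimage $\tM$ in the unit sphere, that is, the pullback of the Hopf bundle to $M$. It has dimension $m=n+d$. Let $I_1,\dots,I_d$ be the complex structures on $\K^{N+1}$ given by scalar multiplication by the imaginary units. At $z\in\tM$ the fibre is tangent to $I_1z,\dots,I_dz$. Identifying vectors of $\KP^N$ with their horizontal lifts, we have
$$
\tA(X,Y)=A(X,Y),\qquad \tA(X,I_\alpha z)=(I_\alpha X)^\perp,\qquad \tA(I_\alpha z,I_\beta z)=0
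$$
for $X,Y$ tangent to $M$. Thus $\tM$ is minimal and
\begin{equation}\label{lift}
|\tA|^2=|A|^2+2\sum_{\alpha=1}^dq_\alpha,\qquad q_\alpha=\sum_{i=1}^n|(I_\alpha e_i)^\perp|^2,
\end{equation}
where $e_1,\dots,e_n$ is an orthonormal basis of $TM$. The Gauss equation in $\KP^N$ reads $R=n(n-1)+3\sum_\alpha(n-q_\alpha)-|A|^2$, which is the same as
\begin{equation}\label{defect}
R_0-R=|\tA|^2-m+\sum_{\alpha=1}^d(q_\alpha-1).
\end{equation}
On a Lawson hypersurface we have $q_\alpha=1$, $|\tA|^2=m$ and $|A|^2=n-d$.

This construction reduces the quaternionic case to the complex one. Let $M_\alpha$ be the quotient of $\tM$ by the circle action generated by $I_\alpha$. If $\K=\C$, then $M_1=M$. If $\K=\Hq$, then $M_\alpha$ is a closed submanifold of $\CP^{2N+1}$ whose preimage is again $\tM$. Its tangent space is the sum of $TM$ and of the $I_\alpha$-invariant plane spanned by the vectors $I_\beta z$ with $\beta\neq\alpha$. In both cases $M_\alpha$ is minimal, has codimension $k$, and satisfies
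\begin{equation}\label{reduce}
\dim M_\alpha=m-1,\qquad q_{M_\alpha}=q_\alpha,\qquad |A_{M_\alpha}|^2=|\tA|^2-2q_\alpha .
\end{equation}
Note that $m-1$ has the same parity as $n$. The fibres have constant volume, so the average of a function on $M$ or $M_\alpha$ can be computed on $\tM$.

We shall use the following local result of Okumura \cite{Ok}.

\begin{Theorem}\label{okumura}
Let $M$ be a real hypersurface of $\CP^l$, $l\geq2$, whose shape operator commutes with $P$. Then $M$ is locally an open part of a tube around a linear subspace, that is, of the Hopf image of a product of two round spheres in orthogonal complex subspaces.
\end{Theorem}

Finally, we need the known answer to our question for complex submanifolds, see \cite{Ch,Li}. We recall the short argument.

\begin{Lemma}\label{complex}
Let $M$ be a closed complex submanifold of $\CP^N$ of real dimension $n$ which is not a linear subspace. Then $\int_MR\,d\mu\leq n^2\Vol(M)$. If moreover $n=2$ and $R\geq4$, then $M$ is congruent to the conic of Theorem \ref{main}.
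\end{Lemma}

\begin{proof}
Let $n=2l$, let $L$ be the pullback of the hyperplane class, and let $e=L^l$ be the degree. Then $e\geq2$. Since $L$ is ample and free of base points, $l-1$ general hyperplanes cut out a smooth connected curve on $M$. If $g$ is its genus, the adjunction formula gives $c_1(M)\cdot L^{l-1}=(l-1)e+2-2g$. The K\"ahler form represents $\pi L$ and the Ricci form represents $2\pi c_1(M)$. Therefore
$$
\frac1{\Vol(M)}\int_MR\,d\mu=\frac{4l\,c_1(M)\cdot L^{l-1}}{e}=4l(l-1)+\frac{8l(1-g)}e\leq 4l^2 .
$$
If $l=1$ and $R\geq4$, then $R\equiv4$. So $M$ is locally isometric to the conic, and it is congruent to it by Calabi's rigidity theorem \cite{Ca}.
\end{proof}

\section{Divergence formulas}

Throughout this section $M$ is a minimal submanifold of $\CP^N$. We define two smooth $1$-forms on $M$ by
$$
t(X)=\sum_i\la A(X,e_i),Fe_i\ra,\qquad u(X)=\sum_i\la A(X,Pe_i),Fe_i\ra ,
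$$
and three functions by
\begin{gather*}
G_1=\sum_{i,j}\la A(Pe_i,e_j),fA(e_i,e_j)\ra,\qquad
G_2=\sum_{i,j}\la A(Pe_i,e_j),A(e_i,Pe_j)\ra,\\
G_3=\sum_{i,j}|A(Pe_i,e_j)|^2 .
\end{gather*}

\begin{Proposition}\label{div}
We have $dq=-4u$ and
\begin{align}
\dv(t\circ P)&=|t|^2+G_1-G_2-q(n-q)-\delta,\label{div1}\\
\dv u&=\tfrac12|\nabla P|^2+G_1-G_3-3\delta .\label{div2}
\end{align}
\end{Proposition}

\begin{proof}
Since $P$ is skew-symmetric, every bilinear map $B$ satisfies
\begin{equation}\label{skew}
\sum_iB(e_i,Pe_i)=-\sum_iB(Pe_i,e_i).
\end{equation}
By \eqref{dF}, \eqref{alg} and \eqref{skew},
$$
dq(X)=2\sum_i\la A(X,e_i),FPe_i\ra-2u(X)=-4u(X).
$$

By \eqref{dP} and minimality, the vector $\sum_j(\nabla_jP)e_j$ is dual to $t$. Using \eqref{dF} we find
\begin{align*}
\dv(t\circ P)&=|t|^2+\sum_j(\nabla_jt)(Pe_j)\\
&=|t|^2+G_1-G_2+\sum_{i,j}\la(\nabla_jA)(Pe_j,e_i),Fe_i\ra .
\end{align*}
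By \eqref{skew} and the Codazzi equation,
\begin{align*}
\sum_j(\nabla_jA)(Pe_j,e_i)&=\frac12\sum_j\big[(\nabla_{e_j}A)(Pe_j,e_i)-(\nabla_{Pe_j}A)(e_j,e_i)\big]\\
&=FP^2e_i-(n-q)Fe_i .
\end{align*}
Taking the product with $Fe_i$ and summing over $i$ gives $-\delta-q(n-q)$. This proves \eqref{div1}.

The Codazzi equation and minimality also give $\sum_j(\nabla_jA)(e_j,X)=3FPX$. Therefore
\begin{align*}
\dv u=3\sum_i\la FP^2e_i,Fe_i\ra&+\sum_{i,j}\la A(e_j,(\nabla_jP)e_i),Fe_i\ra\\
&+\sum_{i,j}\la A(e_j,Pe_i),(\nabla_jF)e_i\ra .
\end{align*}
The first term is $-3\delta$, and the third is $G_1-G_3$ by \eqref{dF}. If we set $T_{jli}=\la A(e_j,e_l),Fe_i\ra$, then by \eqref{dP} the second term is $\sum T_{jli}(T_{jli}-T_{jil})=\frac12|\nabla P|^2$.
\end{proof}

To estimate the quadratic terms we fix a point and diagonalize $P$ and $f$. The bases chosen below are never differentiated. We complexify the tangent and normal spaces and extend all tensors, including the metric, complex multilinearly. Choose a unitary basis $\ep_1,\dots,\ep_n$ of the complexified tangent space which is closed under conjugation and satisfies
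$$
P\ep_a=\sqrt{-1}\,c_a\ep_a,\qquad -1\leq c_a\leq1 .
$$
We write $\ep_{\bar a}$ for the conjugate of $\ep_a$, so that $c_{\bar a}=-c_a$. If $n$ is odd, we take the basis of $\ker P$ to be real. If $n$ is even, then $\ker P$ has even dimension, and we choose the basis so that $\bar a\neq a$ for all $a$. With $s_a=\sqrt{1-c_a^2}$ we have
\begin{equation}\label{angles}
q=\sum_as_a^2,\qquad \delta=\sum_as_a^2c_a^2,\qquad \sum_as_a^2c_a=0 .
\end{equation}

Set $\nu_a=F\ep_a/s_a$ if $s_a>0$, and $\nu_a=0$ otherwise. By \eqref{alg} the nonzero $\nu_a$ are unitary eigenvectors of $f$. We complete them to a unitary eigenbasis by vectors $\nu_\gamma$ with $\gamma>n$. Then, for all $\gamma$,
$$
f\nu_\gamma=-\sqrt{-1}\,c_\gamma\nu_\gamma,\qquad -1\leq c_\gamma\leq 1,
$$
where $c_\gamma$ has its previous meaning if $\gamma\leq n$. The indices $a,b,e$ run from $1$ to $n$, while $\gamma$ runs over all the normal indices. Put
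$$
h_{ab\gamma}=h_{ba\gamma}=\la A(\ep_a,\ep_b),\nu_\gamma\ra .
$$
The inner product of two real tensors is the Hermitian product of their components. Hence $|A|^2=\sum|h_{ab\gamma}|^2$ and
\begin{equation}\label{G}
G_1=\sum c_ac_\gamma|h_{ab\gamma}|^2,\quad G_2=\sum c_ac_b|h_{ab\gamma}|^2,\quad G_3=\sum c_a^2|h_{ab\gamma}|^2 .
\end{equation}
In the same way, writing $t_a=t(\ep_a)$, we have $|t|^2=\sum_a|t_a|^2$ and
\begin{gather}
t_a=\sum_bs_bh_{ab\bar b},\qquad
\la u,t\circ P\ra=\operatorname{Re}\sum_{a,b}c_ac_bs_bh_{ab\bar b}\,\overline{t_a},\label{t}\\
|\nabla P|^2=\sum_{a,b,e}|s_bh_{aeb}-s_eh_{abe}|^2 .\label{nP}
\end{gather}

The first inequality controls the divergence of $(t\circ P)/(q+1)$.

\begin{Lemma}\label{algodd}
Let $n$ be odd and let $r=q+1$. Then
$$
W_1:=|t|^2+\frac4r\la u,t\circ P\ra+G_1-G_2\leq\frac r2|A|^2 .
$$
\end{Lemma}

\begin{proof}
Recall that $r\geq2$. By \eqref{G} and the symmetry of $h_{ab\gamma}$,
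$$
G_1-G_2=\sum\kappa_{ab\gamma}|h_{ab\gamma}|^2,\qquad \kappa_{ab\gamma}=\tfrac12c_\gamma(c_a+c_b)-c_ac_b .
$$
Since $|c_a+c_b|\leq1+c_ac_b$, we have
\begin{equation}\label{kappa}
\kappa_{ab\gamma}\leq\tfrac12(1-c_ac_b)\leq1\leq\tfrac r2 .
\end{equation}
Call $h_{ab\gamma}$ a \emph{trace component} if $\gamma=\bar a$ or $\gamma=\bar b$. The other components do not appear in \eqref{t}, so \eqref{kappa} gives the required bound for them.

The trace components fall into $n$ disjoint groups. For fixed $a$, the corresponding group consists of the numbers $z_b=h_{ab\bar b}=h_{ba\bar b}$. The number $z_b$ occurs with multiplicity $w_b$, where $w_a=1$ and $w_b=2$ for $b\neq a$. Set $x_b=c_ac_b$ and
$$
D_b=w_b\Big(\frac r2-\kappa_{ab\bar b}\Big)=\frac{w_b}2\,(r+3x_b+c_b^2).
$$
Then $D_b\geq0$ by \eqref{kappa}. It remains to show that
$$
L_a:=|t_a|^2+\frac4r\operatorname{Re}\Big(\overline{t_a}\sum_bx_bs_bz_b\Big)\leq\sum_bD_b|z_b|^2 .
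$$
Since $t_a=\sum_bs_bz_b$, completing the square gives
$$
L_a\leq\frac1{r^2}\Big|\sum_bs_b(r+2x_b)z_b\Big|^2 .
$$
For $|x|\leq1$ we have
$$
(r+x)(r+3x+x^2)-(r+2x)^2=x^2(r-1+x)\geq0 .
$$
As $x_b^2\leq c_b^2$, it follows that $(r+2x_b)^2\leq\frac2{w_b}(r+x_b)D_b$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
L_a\leq\theta_a\sum_bD_b|z_b|^2,\qquad \theta_a=\frac1{r^2}\sum_b\frac2{w_b}s_b^2(r+x_b).
\end{equation}
Finally, \eqref{angles} gives
\begin{equation}\label{theta}
\theta_a=\frac{rq+(1-c_a^2)(r+c_a^2)}{r^2}=1-\frac{c_a^2(q+c_a^2)}{r^2}\leq1,
\end{equation}
and the lemma follows.
\end{proof}

In even dimension $q$ may vanish, and we need a bound proportional to $q$. It is provided by the sum of the two divergences.

\begin{Lemma}\label{algeven}
Let $n$ be even. Then $\delta\geq q(1-q/2)$ and
$$
W_2:=|t|^2+\tfrac12|\nabla P|^2+2G_1-G_2-G_3\leq q|A|^2 .
$$
\end{Lemma}

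\begin{proof}
The indices come in pairs $\{b,\bar b\}$ with $s_b=s_{\bar b}$. Therefore
\begin{equation}\label{pairs}
s_b^2\leq\frac q2\quad\text{for all }b,\qquad s_b^2+s_e^2\leq\frac q2\quad\text{if }e\neq b,\bar b .
\end{equation}
The first inequality and \eqref{angles} give the bound on $\delta$. By \eqref{G},
$$
2G_1-G_2-G_3=\sum\rho_{ab\gamma}|h_{ab\gamma}|^2,\qquad\rho_{ab\gamma}=(c_a+c_b)(c_\gamma-c_a).
$$
If the two factors have the same sign, their product is at most $(1+c_a)(1-c_a)$. Hence
\begin{equation}\label{rho}
\rho_{ab\gamma}\leq s_a^2\leq\frac q2,\qquad \rho_{ab\bar b}=-(c_a+c_b)^2\leq0 .
\end{equation}

Fix $a$, and consider first the components with $\gamma\neq\bar b$. They do not appear in $t_a$. The terms of \eqref{nP} with $e=b$ vanish, and by \eqref{pairs}
$$
\frac12\sum_{e\neq b,\bar b}|s_bh_{aeb}-s_eh_{abe}|^2\leq\sum_{e\neq b,\bar b}(s_b^2+s_e^2)|h_{abe}|^2\leq\frac q2\sum_{e\neq b,\bar b}|h_{abe}|^2,
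$$
where the sums are over $b$ and $e$. Together with \eqref{rho}, this shows that these components contribute at most $q\sum_{\gamma\neq\bar b}|h_{ab\gamma}|^2$ to $W_2$.

The remaining components are $z_b=h_{ab\bar b}$. By \eqref{t}, \eqref{nP} and \eqref{rho}, they contribute at most
$$
\Big|\sum_{\{b,\bar b\}}s_b(z_b+z_{\bar b})\Big|^2+\sum_{\{b,\bar b\}}s_b^2|z_b-z_{\bar b}|^2,
$$
where each pair is counted once. Since $\sum_{\{b,\bar b\}}s_b^2=q/2$, this is bounded by
$$
\frac q2\sum_{\{b,\bar b\}}\big(|z_b+z_{\bar b}|^2+|z_b-z_{\bar b}|^2\big)=q\sum_b|z_b|^2 .
$$
We conclude by summing over $a$.
\end{proof}

\section{Integral estimates}

All the statements of the introduction will be deduced from the next theorem, which requires no pinching assumption.

\begin{Theorem}\label{integral}
Let $M$ be a closed $n$-dimensional minimal submanifold of $\CP^N$. If $n$ is even, then
\begin{equation}\label{inteven}
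\int_Mq\,\big(|A|^2+3q-n-4\big)\,d\mu\geq0 .
\end{equation}
If $n$ is odd, then
\begin{equation}\label{intodd}
\int_M|A|^2d\mu\geq\int_M\frac{2q(n-q)}{q+1}\,d\mu .
\end{equation}
If equality holds in \eqref{intodd}, then either $M$ is a Lawson hypersurface, or $A\equiv0$ and $q\equiv n$.
\end{Theorem}

\begin{proof}
Let $n$ be even. By Proposition \ref{div} and Lemma \ref{algeven},
$$
\dv(t\circ P+u)=W_2-q(n-q)-4\delta\leq q\,\big(|A|^2+3q-n-4\big),
$$
and \eqref{inteven} follows by integration.

Let $n$ be odd and $r=q+1$. Since $dr=-4u$, Proposition \ref{div} gives
$$
\dv\Big(\frac{t\circ P}r\Big)=\frac{W_1-q(n-q)-\delta}r .
$$
Integrating, we obtain
$$
\int_M\Big(|A|^2-\frac{2q(n-q)}r\Big)d\mu=\int_M\frac2r\Big(\delta+\frac r2|A|^2-W_1\Big)d\mu ,
$$
and \eqref{intodd} follows from Lemma \ref{algodd}.

Suppose now that equality holds. Then $\delta=0$ and $W_1=\frac r2|A|^2$ at every point. By \eqref{angles} each $s_a$ is $0$ or $1$, so the continuous function $q$ is a constant integer. We use the notation of the proof of Lemma \ref{algodd} and distinguish two cases.

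\emph{The case $q>1$.} Here $r>2$. By \eqref{kappa}, only trace components can be nonzero, and $D_b>0$ for all $b$. If $c_a\neq0$, then $\theta_a<1$, so the group with index $a$ vanishes. Let $c_a=0$, so that $\bar a=a$. We have $z_b=0$ when $s_b=0$, because then $\nu_{\bar b}=0$. Equality in \eqref{CS} means that $w_bz_b$ takes the same value for all $b$ with $s_b=1$. On the other hand, minimality gives $\sum_bh_{b\bar ba}=0$, and the only trace component in this sum is $h_{aaa}=z_a$. Hence this group vanishes too. Thus $A\equiv0$, and equality in \eqref{intodd} forces $q=n$.

\emph{The case $q=1$.} Let $\eta$ be a local unit vector field spanning $\ker P$, and let $\nu=F\eta$. Then $FX=\la X,\eta\ra\nu$. By \eqref{alg} we have $f\nu=0$, and $f^2=-I$ on the orthogonal complement of $\nu$ in the normal space. Number the basis so that $\ep_1=\eta$; then $c_a=\pm1$ and $\nu_a=0$ for $2\leq a\leq n$.

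The only trace components which can be nonzero are $h_{a11}=h_{1a1}$. For $a\neq1$ they vanish, since in this case $\theta_a=\frac12$ and $D_1=2$. By \eqref{kappa}, any other component $h_{ab\gamma}$ vanishes unless $c_ac_b=-1$. It follows that
\begin{equation}\label{eq}
A(PX,Y)+A(X,PY)=0,\qquad A(X,\eta)\in\mathbb R\nu
\end{equation}
for all tangent vectors $X,Y$.

Let $A'$ be the part of $A$ orthogonal to $\nu$. If $Y\perp\eta$, then $(\nabla_XF)Y$ is a multiple of $\nu$, and \eqref{dF} gives $A'(X,PY)=fA'(X,Y)$. If also $X\perp\eta$, we can exchange $X$ and $Y$, and the first identity of \eqref{eq} gives $fA'(X,Y)=0$. Together with the second part of \eqref{eq}, this shows that $A'=0$. Taking $Y=\eta$ in \eqref{dF}, we also find $\nabla_X^\perp\nu=fA(X,\eta)=0$.

Therefore the $J$-invariant bundle $TM\oplus\mathbb R\nu$ is parallel along $M$ for the ambient connection. For $z\in\tM$, let $E_z\subset\C^{N+1}$ be the sum of $\C z$ and the horizontal lift of this bundle. The derivative of a section of $E$ is again a section of $E$, so $E_z$ is a fixed complex subspace. Thus $M$ is a hypersurface of a linear subspace $\CP^{(n+1)/2}$, and by \eqref{eq} its shape operator commutes with $P$.

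By Theorem \ref{okumura} and minimality, $M$ is locally an open part of a Lawson hypersurface. Two Lawson hypersurfaces with an open set in common coincide. Since $M$ is closed and connected, its image is a Lawson hypersurface.
\end{proof}

Now let $M$ be a closed minimal submanifold of $\KP^N$. We apply Theorem \ref{integral} to $M_\alpha$ and use \eqref{reduce}. For each $\alpha=1,\dots,d$ we obtain
\begin{align}
\int_{\tM}\big(|\tA|^2-m\big)d\mu&\geq m\int_{\tM}\frac{q_\alpha-1}{q_\alpha+1}\,d\mu&&\text{if $n$ is odd},\label{lodd}\\
\int_{\tM}q_\alpha\big(|\tA|^2+q_\alpha-m-3\big)d\mu&\geq0&&\text{if $n$ is even}.\label{leven}
\end{align}

\begin{Lemma}\label{rigid}
If $n$ is odd, equality holds in \eqref{lodd} for $\alpha=1$, and $q_1<m-1$, then $M$ is a Lawson hypersurface.
\end{Lemma}

\begin{proof}
By Theorem \ref{integral}, $M_1$ is a Lawson hypersurface. This is the assertion if $\K=\C$. If $\K=\Hq$, it shows that $\tM$ is a Clifford product in a sum $E_1\oplus E_2$ of $I_1$-invariant subspaces. The unit quaternions act by linear isometries which preserve $\tM$, and hence permute $E_1$ and $E_2$. Since this group is connected, it preserves each of them. So $E_1$ and $E_2$ are quaternionic subspaces.
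\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Since $n$ is odd, $q_\alpha\geq1$ for all $\alpha$. The inequality follows by integrating \eqref{defect} and using \eqref{lodd}. If equality holds, then $q_1\equiv1$ and \eqref{lodd} is an equality, so Lemma \ref{rigid} applies. Conversely, $R\equiv R_0$ on a Lawson hypersurface.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) follows from \eqref{lodd} and Lemma \ref{rigid} in the same way. For (ii), formula \eqref{lift} gives
$$
|A|^2-(n-d)=|\tA|^2-m-2\sum_\alpha(q_\alpha-1).
$$
Taking the mean of \eqref{lodd} over $\alpha$, we find
$$
\int_{\tM}\big(|A|^2-(n-d)\big)d\mu\geq\sum_\alpha\int_{\tM}(q_\alpha-1)\Big(\frac m{d(q_\alpha+1)}-2\Big)d\mu .
$$
The right-hand side is nonnegative, because $1\leq q_\alpha\leq k$ and $m\geq2d(k+1)$. If the left-hand side vanishes, then \eqref{lodd} is an equality for every $\alpha$. Since $q_1\leq k<m-1$, Lemma \ref{rigid} applies. The converse was noted after \eqref{defect}.
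\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
By \eqref{gauss}, inequality \eqref{inteven} can be written as
$$
\int_Mq\,(n^2+n-4-R)\,d\mu\geq0 .
$$
The assumption therefore forces $q\equiv0$, so $M$ is complex. If $n\geq4$, then $R>n^2$, and $M$ is a linear subspace by Lemma \ref{complex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $n$ is odd, the result follows from Theorem \ref{odd}. If $n$ is even and $\K=\C$, then $R_0=n^2+n-2$, and the result follows from Theorem \ref{even} and Lemma \ref{complex}.

Let $n$ be even and $\K=\Hq$. By \eqref{defect}, the assumption $R\geq R_0$ means that
$$
|\tA|^2+q_1+q_2+q_3\leq m+3 .
$$
Then \eqref{leven} gives $q_1(q_2+q_3)\equiv0$. At a point where $q_2=q_3=0$, the space $TM$ is invariant under $I_2$ and $I_3$, and hence under $I_1$. Thus $q_1\equiv0$, and in the same way $q_2\equiv q_3\equiv0$. Each $M_\alpha$ is then a complex submanifold, and \eqref{dF} shows that $A(X,I_\alpha Y)=I_\alpha A(X,Y)$ for $X,Y$ tangent to $M$. By the symmetry of $A$,
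$$
I_1I_2A(X,Y)=A(I_1X,I_2Y)=I_2I_1A(X,Y).
$$
Since $I_1$ and $I_2$ anticommute, $A=0$. So $M$ is totally geodesic with quaternionic tangent spaces, and it is an $\Hq$-linear subspace.
\end{proof}

\end{document}
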